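\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Fpbar}{\overline{\F}_p}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
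\newcommand{\lquo}{\backslash}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\AI}{AI}
\DeclareMathOperator{\JL}{JL}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the Bartel--Page isospectrality criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bartel and Page have shown that two Vign\'eras orbifolds are isospectral, in each of five
senses, unless a quadratic extension of the base field carries a Hecke character of a
prescribed kind. We give a short proof of these criteria in their original generality. Two
elementary lemmas take the place of the theory of linked and polarised graded modules and
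their regulator constants. We also prove by hand the principal application: there are two
hyperbolic $3$-orbifolds of volume $0.251\ldots$ that are $i$-isospectral for every $i$
without being representation equivalent. Instead of computing a group of Hecke characters
by machine, we evaluate one character at one unit.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Isospectral orbifolds}
The subject of this paper is Kac's question \cite{Kac} of what one can hear of a closed
Riemannian orbifold, in the arithmetic setting discovered by Vign\'eras \cite{Vigneras}.
Her construction attaches to a division quaternion algebra over a number field $F$ a finite
family of groups $\Gamma_b$ and of orbifolds $Y_b=\Gamma_b\lquo X$, where $X$ is a product
of hyperbolic planes and $3$-spaces. Bartel and Page \cite{BP} distinguish five ways in
which two members of the family may resemble each other. They are
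\begin{itemize}[leftmargin=*]
\item \emph{$\rL^2$-isospectral} if the groups are representation equivalent;
\item \emph{$\Omega^\bullet$-isospectral} if for every $i$ they are $i$-isospectral, that
  is, have the same Laplace spectrum on $i$-forms;
\item \emph{$\Omega^0$-isospectral} if they are $0$-isospectral;
\item \emph{$\cH^\bullet$-isospectral} if in every degree the quotient of their squared
  regulators is rational;
\item \emph{$\Z_p$-isospectral} if these quotients, and the quotients of the orders of
  their torsion homology groups, are units at the prime $p$.
\end{itemize}
For each kind $*$ they define a class of \emph{$*$-shady} Hecke characters. Their main
theorem \cite[\S1.2]{BP} is the following.

\begin{introtheorem}[Bartel--Page]\label{thm:A}
Two members of a Vign\'eras family are $*$-isospectral unless one of an explicit finite
set of quadratic extensions of $F$ has a $*$-shady character.
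\end{introtheorem}

The precise statement is Theorem \ref{thm:main}. It consists of the five results of
\cite[\S5.4, \S6.2]{BP} that make up the theorem, with unchanged hypotheses and
conclusions. In particular the case $*=\Z_p$ is conditional, as it is in \cite{BP}, on a
conjecture about Galois representations. The principal application \cite[\S1.1]{BP} shows
that the first two kinds of isospectrality differ in dimension $3$.

\begin{introtheorem}[Bartel--Page]\label{thm:B}
There are two closed connected orientable arithmetic hyperbolic $3$-orbifolds of volume
$0.251\ldots$ that are $\Omega^\bullet$-isospectral and not representation equivalent.
Exactly one of them has an isotropy group that is cyclic of order $10$.
\end{introtheorem}

We give short proofs of both theorems.

\subsection{Our approach}
We keep the guiding idea of \cite{BP}: either a Hecke operator carries one orbifold
invertibly to the other, or some system of Hecke eigenvalues has a self-twist. There are
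three simplifications.

First, the invertible operator can be written down. The degrees of the operators that do
not vanish on a given eigensystem form a group, and the characters that kill this group
are self-twists. This yields one operator for each eigensystem, and a suitable sum of
these is invertible (Lemma \ref{lem:operator}). The d\'evissage over semilocal rings of
\cite[\S3.1]{BP} is not needed.

Secondly, polarisations, their descent to $\Q$, and regulator constants
\cite[\S3.2, \S3.3]{BP} can be omitted altogether. A single identity between Gram matrices
shows that the regulator quotients are rational and $p$-integral. Their product over the
family is $1$, so they are units at $p$ (Lemma \ref{lem:reg}).

Thirdly, Theorem \ref{thm:B} needs no computer. In \cite{BP} it is deduced from a
numerical computation of a rank $7$ lattice of Hecke characters, and from the machine
enumeration behind \cite[Theorem C]{LV}. We show that one unit, the one that produces the
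isotropy group of order $10$, accounts for the whole phenomenon. A shady character would
be trivial on it, and this would give a solution of $m+3k\equiv5\pmod{10}$ with
$|m|,|k|\leq1$.

\subsection{Comparison with earlier work}
The statements, the definitions and the example are due to Bartel and Page. So is the Gram
matrix identity \cite[\S2.1]{BP}, which has its origin in work of T.~and V.~Dokchitser
\cite{DD}. The group of degrees is a familiar device in the theory of graded rings, see
\cite{Dade}. The formalism of \cite{BP} also yields refinements of Theorem \ref{thm:A},
such as a factorisation of regulator quotients over the maximal ideals of a Hecke algebra,
which we do not discuss.

Earlier criteria for representation equivalence came from selectivity of orders
\cite{CF,LV} and, in the work of Rajan \cite{Rajan}, from the Labesse--Langlands
multiplicity formula \cite{LL}. We use neither, although Lemma \ref{lem:ten} reproves a
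very special case of selectivity. For a recent converse to Vign\'eras's construction see
\cite{KM}.

All the theorems on automorphic forms that we use are also used in \cite{BP}. Apart from
Matsushima's formula and the facts that underlie the definition of a shady character,
there is only one: a representation with a self-twist is induced
(Theorem \ref{thm:induced}). Bartel and Page quote it from Langlands's book on base change
\cite{Langlands}. So that no difficulty is left inside that citation, Appendix
\ref{sec:appendix} proves the required case by Poisson summation, following the method of
Labesse and Langlands. A reader who accepts the citation can ignore the appendix.

\subsection{Notation and conventions}
Forms and homology are understood in the orbifold sense. Harmonic forms give $H_i(Y,\R)$
an inner product, and $\Reg_i(Y)$ is the covolume of the image of $H_i(Y,\Z)$. We write
$\Z_F$ for the ring of integers of $F$, and $\sigma$ for the non-trivial automorphism of a
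quadratic extension. Automorphic representations and complex Hecke characters are unitary.

\section{Vign\'eras orbifolds and shady characters}\label{sec:setup}

In this section we recall the setting of \cite{BP} and state Theorem \ref{thm:A}
precisely.

\subsection{The orbifolds}
We use the following notation.

\smallskip
\noindent\begin{tabular}{lp{0.76\textwidth}}
$F$, $\A$, $\A_f$ & a number field, its ad\`eles, its finite ad\`eles.\\
$D$, $\cO$, $\delta_D$ & a division quaternion algebra over $F$, not totally definite;
  a maximal order; the product of the ramified primes.\\
$r_1$, $r_2$ & the number of real places split in $D$; of complex places.\\
$G$ & the algebraic group $D^\times$. A superscript $+$ means that the reduced norm is
  positive at all real places.\\
$G_\infty$, $Z_\infty$, $K_\infty$ & $G(F\otimes\R)$; its centre; a maximal compact subgroup.\\
$\fN$ & a non-zero ideal of $\Z_F$. A prime is \emph{good} if it does not divide $\delta_D\fN$.\\
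$K_f$ & an open subgroup of $G(\A_f)$, compact modulo its centre, that contains
  $\cO_\fq^\times$ for all good $\fq$.\\
$C$ & the finite group $F^\times\lquo\A^\times/\nrd(G_\infty^+K_f)$.\\
$\Gamma_b$, $b\in C$ & $G(F)^+\cap gK_fg^{-1}$, where $g\in G(\A_f)$ and $\nrd g$ has class $b$.\\
$X$, $Y_b$ & $G_\infty/Z_\infty K_\infty$ and $\Gamma_b\lquo X$.\\
$\T$ & the Hecke ring $\Z[T_\fq,S_\fq^{\pm1}:\fq\text{ good}]$.\\
$W$ & the product of $K_\infty$ and the normaliser of $K_f$ in $G(\A_f)$.
\end{tabular}
\smallskip

By strong approximation we have
\[
  \cY:=G(F)\lquo G(\A)/Z_\infty K_\infty^+K_f=\bigsqcup_{b\in C}Y_b.
\]
The ring $\T$ acts on forms and on homology by the usual correspondences, and $W$ acts by
right translations, which are isometries. The two actions commute, because at a good prime
$\fq$ every element of $W$ lies in $F_\fq^\times\cO_\fq^\times$. They are compatible with
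the Hodge isomorphism between harmonic $i$-forms and $H_i(\cY,\R)$. The operator attached
to an element $g$, or to its double coset, moves $Y_b$ to $Y_{eb}$, where $e$ is the class
of $\nrd(g)^{-1}$. We call $e$ its \emph{degree}. This defines gradings
$\T=\bigoplus_e\T_e$ and $\T[W]=\bigoplus_e\T[W]_e$.

For $c\in C$ put
\[
  \cX(c)=\{\chi\in\Hom(C,\CC^\times):\chi(\deg W)=1,\ \chi(c)\neq1\}.
\]
This is the set denoted by $\widehat C_{\mathrm{iso}}\setminus c^\perp$ in \cite{BP}.
Since $W$ contains $\A_f^\times$, every $\chi\in\cX(c)$ is quadratic. Let $L_\chi/F$ be
the corresponding extension.

\subsection{Shady characters}
The definitions rest on three classical facts, for which see \cite{JL,JS,Badulescu}.
\begin{enumerate}[leftmargin=*,label=(F\arabic*)]
\item\label{F1} Automorphic representations of $G(\A)$ have multiplicity one, and are
  determined by almost all of their local components. A cuspidal representation of
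  $\GL_2(\A)$ is isomorphic to any automorphic representation with which it agrees at
  almost all places.
\item\label{F2} The Jacquet--Langlands transfer $\JL$ is a bijection from the
  infinite-dimensional automorphic representations of $G(\A)$ to the cuspidal
  representations of $\GL_2(\A)$ that are square-integrable wherever $D$ is ramified. It
  is compatible with the local transfers.
\item\label{F3} A Hecke character $\Psi$ of $L=L_\chi$ has an automorphic induction
  $\AI(\Psi)$ to $\GL_2(\A)$, compatible with the local inductions. It has central
  character $\chi\Psi|_{\A^\times}$, is isomorphic to its twist by $\chi$, and is cuspidal
  if and only if $\Psi\neq\Psi^\sigma$. It is square-integrable at $v$ if and only if $v$
  has a single extension $w$ to $L$ and $\Psi_w\neq\Psi_w^\sigma$. It is unramified at a
  prime if and only if $L$ and $\Psi$ are.
\end{enumerate}
At an infinite place $w$ of $L$ write $\Psi_w(z)=(z/|z|)^{k_w}|z|_w^{it_w}$, where
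$|\cdot|_w$ is the normalised absolute value. When $v$ splits as $w,w'$, we identify both
completions with $F_v$.

\begin{definition}\label{def:shady}
A Hecke character $\Psi$ of $L$ is \emph{$\rL^2$-shady} if $\AI(\Psi)=\JL(\Pi)$ for an
automorphic representation $\Pi=\Pi_\infty\otimes\Pi_f$ of $G(\A)$ that is trivial on
$Z_\infty$ and has $\Pi_f^{K_f}\neq0$. Such a character is
\begin{itemize}[leftmargin=*]
\item \emph{$\Omega^\bullet$-shady} if $|k_w|\leq1$ at all complex places $w$;
\item \emph{$\Omega^0$-shady} if, in addition, $k_w=0$ at all complex places $w$ that lie
  above places split in $D$;
\item \emph{$\cH^\bullet$-shady} if every infinite place $w$ is complex and has
  $(k_w,t_w)=(\pm1,0)$.
\end{itemize}
\end{definition}

These are the definitions of \cite[\S5.4]{BP}, where they are written out place by place.
Indeed, by \ref{F2} and \ref{F3}, the condition imposed there at the places ramified in
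$D$ says that $\Pi$ exists, and triviality on $Z_\infty$ says that for all $v\mid\infty$
\begin{equation}\label{eq:centre}
  \Psi_{w'}=\Psi_w^{-1}\ \text{ if $v$ splits as $w,w'$},\qquad
  t_w=0\text{ and $k_w$ is odd}\ \text{ otherwise}.
\end{equation}

For the last kind of character, suppose that $\fN$ is coprime to $\delta_D$ and that
$K_f=K_0(\fN)$ is the unit group of a completed Eichler order of level $\fN$.

\begin{conjecture}[{\cite[\S6.2]{BP}}]\label{conj}
Let $\fm$ be a maximal ideal of $\T$ of residue characteristic $p$ such that
$H_i(\cY,\Z)_\fm\neq0$ for some $i$, and let $\kappa_p$ be the mod $p$ cyclotomic
character. Then there is a continuous semisimple
$\rho\colon\Gal(\overline F/F)\to\GL_2(\T/\fm)$ such that:
\begin{enumerate}[leftmargin=*,label=\upshape(\arabic*)]
\item at good primes $\fq\nmid p$ it is unramified, and Frobenius has trace $T_\fq$;
\item $\kappa_p^{-1}\det\rho$ is unramified;
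\item unless $\rho$ is decomposable, at each $\fq\mid\delta_D$ with $\fq\nmid p$ it has an
  unramified quotient character $\theta$ with kernel $\theta\kappa_p$;
\item at good primes above $p$ it is finite flat or ordinary;
\item its prime-to-$p$ conductor divides $\delta_D\fN$.
\end{enumerate}
\end{conjecture}

\begin{definition}
A ray class character $\Cl_L(p\delta_D\fN\Z_L\infty)\to\Fpbar^\times$ is
\emph{$\Z_p$-shady} if the representation of $\Gal(\overline F/F)$ induced from the
corresponding Galois character satisfies (2)--(5).
\end{definition}

\subsection{The criteria}
By a shady character \emph{for $c$} we mean one of a field $L_\chi$ with $\chi\in\cX(c)$.

\begin{theorem}\label{thm:main}
Let $c\in C$.
\begin{enumerate}[leftmargin=*,label=\upshape(\arabic*)]
\item\label{main:rep} If there is no $\rL^2$-shady character for $c$, then for all $b$ the
  $G_\infty$-representations $\rL^2(\Gamma_b\lquo G_\infty/Z_\infty)$ and
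  $\rL^2(\Gamma_{cb}\lquo G_\infty/Z_\infty)$ are isomorphic.
\item\label{main:forms} Let $*$ be $\Omega^\bullet$ or $\Omega^0$. If there is no
  $*$-shady character for $c$, then for all $b$ the orbifolds $Y_b$ and $Y_{cb}$ are
  $*$-isospectral.
\item\label{main:reg} For each $i\geq0$, exactly one of the following holds:
  \begin{enumerate}[label=\upshape(\roman*)]
  \item $r_1+r_2\leq i\leq r_1+2r_2$, and there is an $\cH^\bullet$-shady character for $c$;
  \item for all $b$, some element of $\T[W]_c$ maps $H_i(Y_b,\Q)$ isomorphically onto
    $H_i(Y_{cb},\Q)$, and $\Reg_i(Y_{cb})^2/\Reg_i(Y_b)^2\in\Q^\times$.
  \end{enumerate}
\item\label{main:p} Let $K_f=K_0(\fN)$, let $p$ be an odd prime, and assume Conjecture
  \ref{conj} for $p$. If there is no $\Z_p$-shady character for $c$, then a single
  $T\in\T[W]_c$ induces $\T_1$-isomorphisms $H_i(Y_b,\Z_{(p)})\to H_i(Y_{cb},\Z_{(p)})$
  for all $i$ and $b$, and all the quotients $\Reg_i(Y_{cb})^2/\Reg_i(Y_b)^2$ lie in
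  $\Z_{(p)}^\times$.
\end{enumerate}
\end{theorem}

\section{Invertible Hecke operators and regulators}\label{sec:algebra}

This section contains all the algebra that we need. Let $k$ be a field and $M$ a
$k\otimes\T[W]$-module. An \emph{eigensystem in $M$} is a ring homomorphism
$a\colon\T\to\bar k$ that has an eigenvector in $\bar k\otimes_kM$. It has a
\emph{self-twist by $\chi$} if $a(\T_e)=0$ whenever $\chi(e)\neq1$. A \emph{monomial} is a
product $tw$ with $t\in\T$ homogeneous and $w\in W$.

\begin{lemma}\label{lem:operator}
Suppose either that $k$ has characteristic $0$ and $M$ is finite-dimensional, or that
$k=\F_p$ and $M$ is a direct sum of finite modules with finitely many eigensystems in all.
If no eigensystem in $M$ has a self-twist by a member of $\cX(c)$, then some
$T\in\T[W]_c$ acts invertibly on $M$.
\end{lemma}

\begin{proof}
Let $a$ be an eigensystem. The degrees of the monomials $tw$ with $a(t)\neq0$ are closed
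under multiplication, so they form a subgroup of $C$. A character that kills this subgroup
kills $\deg W$ and is a self-twist of $a$, so by hypothesis it kills $c$. Hence there is a
monomial $tw$ of degree $c$ with $a(t)\neq0$.

The kernels of the eigensystems on $k\otimes\T_1$ are maximal ideals. Let
$\fn_1,\dots,\fn_r$ be the distinct ones. For each $j$ choose a monomial $t_jw_j$ as above
for one eigensystem over $\fn_j$. Then $t_j^{\#C}$ lies in $\T_1$ and not in $\fn_j$, so
\emph{every} eigensystem over $\fn_j$ is non-zero on $t_j$. Choose $e_j\in k\otimes\T_1$
congruent to $1$ modulo $\fn_j$ and to $0$ modulo the other $\fn_l$, and put
\[
  T=\sum_je_jt_jw_j.
\]
An eigenvector $f$ whose eigensystem $a$ lies over $\fn_j$ has $Tf=a(t_j)w_jf\neq0$. The
kernel of $T$ on $\bar k\otimes_kM$ is thus a $\T$-submodule without eigenvectors, so it
is zero, and $T$ is invertible.

It remains to make the coefficients of $T$ integers. If $k=\F_p$, lift them. In
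characteristic $0$, the determinant is a non-zero polynomial in the coefficients, and so
is non-zero at an integer point.
\end{proof}

\begin{lemma}\label{lem:reg}
Let $R$ be $\Q$ or $\Z_{(p)}$. If some $T\in\T[W]_c$ acts invertibly on $H_i(\cY,R)$, then
$q_b=\Reg_i(Y_{cb})^2/\Reg_i(Y_b)^2$ lies in $R^\times$ for all $b$.
\end{lemma}

\begin{proof}
The adjoint of the operator attached to $g$ is the one attached to $g^{-1}$, so the
adjoint $T^*$ lies in $\T[W]_{c^{-1}}$. Choose bases of the lattices in $H_i(Y_b,\R)$ and
$H_i(Y_{cb},\R)$, with Gram matrices $B_b$ and $B_{cb}$. The maps $T$ and $T^*$ between
these lattices have integer matrices $P$ and $Q$, and $P^{\mathrm t}B_{cb}=B_bQ$. Since
$\det P\in R^\times$, we get $q_b=\det Q/\det P\in R$. As $\prod_{b\in C}q_b=1$, each
$q_b$ is a unit.
\end{proof}

\section{\texorpdfstring{Self-twists in characteristic $0$}{Self-twists in characteristic 0}}

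In this section we prove the first three parts of Theorem \ref{thm:main}. The Hecke
characters are supplied by the following result \cite{LL,Langlands}, which is also proved
in Appendix \ref{sec:appendix}.

\begin{theorem}\label{thm:induced}
Let $\chi$ be a Hecke character of order $2$ and $\Pi$ an automorphic representation of
$G(\A)$ with $\Pi\otimes\chi\cong\Pi$. Then $\JL(\Pi)=\AI(\Psi)$ for a Hecke character
$\Psi$ of $L_\chi$.
\end{theorem}

Consider the space
\[
  \cA=\rL^2(G(F)\lquo G(\A)/Z_\infty K_f)
     =\bigoplus_{b\in C}\rL^2(\Gamma_b\lquo G_\infty^+/Z_\infty)
     =\widehat{\bigoplus_\Pi}\ \Pi_\infty\otimes\Pi_f^{K_f}.
\]
On the summand indexed by $\Pi$ the ring $\T$ acts through an eigensystem $a_\Pi$, and
$a_{\Pi\otimes\chi}(t)=\chi(\deg t)a_\Pi(t)$ for homogeneous $t$. By \ref{F1}, \ref{F3}
and Theorem \ref{thm:induced}, for $\chi\in\cX(c)$ we therefore have
\begin{equation}\label{eq:twist}
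\begin{gathered}
  a_\Pi\text{ has a self-twist by }\chi\text{ if and only if}\\
  \JL(\Pi)=\AI(\Psi)\text{ for an $\rL^2$-shady character $\Psi$ of $L_\chi$.}
\end{gathered}
\end{equation}

\subsection{Representation equivalence}
\begin{proof}[Proof of Theorem \ref{thm:main}\ref{main:rep}]
Let $U$ be an irreducible unitary representation of $G_\infty/Z_\infty$. The space
$M=\Hom_{G_\infty^+}(U,\cA)$ is finite-dimensional and graded by $C$. By Frobenius
reciprocity, $\dim M_b$ is the multiplicity of $U$ in
$\rL^2(\Gamma_b\lquo G_\infty/Z_\infty)$. Let $\T$ act on $M$ through $\cA$, and let
$w\in W$ act by $\phi\mapsto w\circ\phi\circ U(w_\infty)^{-1}$. By \eqref{eq:twist} and
Lemma \ref{lem:operator}, an operator of degree $c$ is invertible on $M$. Hence
$\dim M_b=\dim M_{cb}$.
\end{proof}

\subsection{Differential forms and regulators}
Let $\fp=\bigoplus_{v\mid\infty}\fp_v$ be the complexified tangent space of $X$ at its
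base point. By Matsushima's formula and Kuga's lemma \cite[Chapters II and VII]{BW}, the
$\lambda$-eigenspace of the Laplacian on complex $i$-forms is the $\T$-module
\begin{equation}\label{eq:matsushima}
  \Omega^i_\lambda(\cY)=\bigoplus_\Pi\Hom_{K_\infty^+}(\Lambda^i\fp,\Pi_\infty)\otimes\Pi_f^{K_f},
\end{equation}
where $\Pi$ runs over the representations in $\cA$ whose local Casimir eigenvalues have
sum $\lambda$.

Suppose that $\JL(\Pi)=\AI(\Psi)$, let $w\mid v$ be infinite places, and write
$(k,t)=(k_w,t_w)$. If $v$ splits in $L$, then by \eqref{eq:centre} the component $\Pi_v$
is the principal series induced from $(\Psi_w,\Psi_w^{-1})$. Otherwise it is the discrete
series of weight $|k|+1$, or its transfer to the Hamilton quaternions. The table gives the
standard data for these representations. Types are weights of $\SO_2$ or symmetric powers
for $\SU_2$.

\begin{center}\small
\begin{tabular}{cc|l|l|l}
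$D_v$ & $L_w$ & types in $\Pi_v$ & Casimir & $\Lambda^0\fp_v;\ \Lambda^1\fp_v;\ \dots$\\\hline
$\mathbb H$ & $\CC$ & $\Sym^{|k|-1}$ & $(1-k^2)/4$ & $\Sym^0$\\
$\mathrm M_2(\R)$ & $\CC$ & $\pm(|k|+1),\pm(|k|+3),\dots$ & $(1-k^2)/4$ & $0;\ \pm2;\ 0$\\
$\mathrm M_2(\R)$ & $\R$ & all even weights & $1/4+t^2$ & $0;\ \pm2;\ 0$\\
$\mathrm M_2(\CC)$ & $\CC$ & $\Sym^{2|k|},\Sym^{2|k|+2},\dots$ & $1-k^2+4t^2$ &
  $\Sym^0;\Sym^2;\Sym^2;\Sym^0$
\end{tabular}
\end{center}
In the first two rows $k$ is odd and $t=0$.

\begin{proof}[Proof of Theorem \ref{thm:main}\ref{main:forms} and \ref{main:reg}]
Let $\Pi$ and $\Psi$ be as in \eqref{eq:twist}. By the table, $\Pi$ can contribute to
\eqref{eq:matsushima} only if $|k_w|\leq1$ at every complex $w$, that is, only if $\Psi$
is $\Omega^\bullet$-shady. If it contributes with $i=0$, then moreover the second row does
not occur and $k=0$ in the fourth, so $\Psi$ is $\Omega^0$-shady. Lemma
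\ref{lem:operator}, applied to each $\Omega^i_\lambda(\cY)$, now proves \ref{main:forms}.

When $\Psi$ is $\Omega^\bullet$-shady, the local Casimir eigenvalues are non-negative, and
they all vanish if and only if $\Psi$ is $\cH^\bullet$-shady. In that case $\Pi_v$ shares
a type with $\Lambda^j\fp_v$ exactly for $j=0$ in the first row, $j=1$ in the second, and
$j\in\{1,2\}$ in the fourth. Thus (i) holds if and only if some eigensystem in
$\Omega^i_0(\cY)\cong H_i(\cY,\CC)$ has a self-twist by some $\chi\in\cX(c)$.

If there is no such eigensystem, then Lemmas \ref{lem:operator} and \ref{lem:reg}, applied
to $H_i(\cY,\Q)$, give (ii). If there is one, let $f$ be an eigenvector. Every monomial
$tw$ of degree $c$ has $\chi(\deg t)=\chi(c)\neq1$, and so kills $f$. Hence $\T[W]_c$
kills every homogeneous component of $f$, and (ii) fails.
\end{proof}

\section{\texorpdfstring{Self-twists in characteristic $p$}{Self-twists in characteristic p}}

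In this section $K_f=K_0(\fN)$, and we finish the proof of Theorem \ref{thm:main}. An
orbifold can have homology in infinitely many degrees. The following standard lemma allows
us to use one operator for all of them.

\begin{lemma}\label{lem:finite}
There are only finitely many eigensystems in $M=\bigoplus_i\F_p\otimes H_i(\cY,\Z)$.
\end{lemma}

\begin{proof}
Let $\fq$ be a good prime, let $\T'\subset\T$ be generated by the operators at the other
good primes, and let $K'\subset K_f$ consist of the elements that are scalar modulo
$\fq^n$. For large $n$ the corresponding cover $\cY'$ of $\cY$ is a closed manifold. The
spectral sequence $H_r(K_f/K',H_s(\cY',\Z))\Rightarrow H_{r+s}(\cY,\Z)$ is
$\T'$-equivariant. Hence the annihilator $I\subset\T'$ of $\bigoplus_sH_s(\cY',\Z)$ acts
nilpotently on each $H_i(\cY,\Z)$, and every eigensystem in $M$ vanishes on $I$. As
$\T'/I$ is a finitely generated abelian group, the eigensystems have only finitely many
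restrictions to $\T'$. Now apply this to two different primes $\fq$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\ref{main:p}]
Suppose that an eigensystem $a$ in $M$ has a self-twist by $\chi\in\cX(c)$, and put
$L=L_\chi$. Let $\rho$ be the representation over $\Fpbar$ that Conjecture \ref{conj}
attaches to $\ker a$. Its trace vanishes at the Frobenius elements of almost all inert
primes. By Chebotarev's theorem $\rho$ and $\rho\otimes\chi$ have the same characteristic
polynomials, so by the Brauer--Nesbitt theorem there is an invertible matrix $J$ with
$\rho(g)J\rho(g)^{-1}=\chi(g)J$ for all $g$. Since $J$ is conjugate to $-J$ and $p$ is
odd, $J$ has two distinct eigenvalues $\pm\mu$. Its eigenlines are preserved by
$\Gal(\overline F/L)$ and are exchanged by the other coset. So $\rho$ is induced from a
character $\psi$ of $\Gal(\overline F/L)$.

The extension $L/F$ is unramified at all primes, because $\nrd K_f$ contains all local
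units. As $\psi$ occurs in the restriction of $\rho$, its prime-to-$p$ conductor therefore
divides $\delta_D\fN\Z_L$. Above $p$ it is tamely ramified, its order being prime to $p$.
Thus $\psi$ defines a $\Z_p$-shady character for $c$, contrary to hypothesis.

By Lemmas \ref{lem:finite} and \ref{lem:operator}, some $T\in\T[W]_c$ is invertible on
$M$. By Nakayama's lemma $T$ is surjective, hence bijective, on each of the finitely
generated $\Z_{(p)}$-modules $H_i(\cY,\Z_{(p)})$. It has degree $c$ and commutes with
$\T_1$, so it induces the required isomorphisms. Lemma \ref{lem:reg} gives the assertion
on regulators.
\end{proof}

\section{A curiosity, by hand}\label{sec:example}

In this section we prove Theorem \ref{thm:B}, for the pair of orbifolds found in
\cite[\S7.2]{BP}.

\subsection{The field and the unit}
Let $\varphi^2=\varphi+1$, and let $F=\Q(\varphi,\alpha)$, where
\[
  \alpha^2-\varphi\alpha+2\varphi=0,\qquad\text{so that}\qquad
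  \alpha^4-\alpha^3+\alpha^2+4\alpha-4=0.
\]
The discriminant $1-7\varphi$ of the quadratic equation has squarefree norm $-55$. Hence
$F$ has discriminant $-1375$, and $\sqrt5$ ramifies in $F$. There are two real places
above one infinite place of $\Q(\sqrt5)$, and one complex place above the other. The
Minkowski bound is less than $5$. The primes $2$ and $3$ are inert in $\Q(\sqrt5)$, and
$\alpha(\varphi-\alpha)=2\varphi$, so the only primes of norm less than $5$ are $(\alpha)$
and $(\varphi-\alpha)$. Thus $F$ has class number $1$.

The element $1+\alpha$ has norm $-5$. It therefore has opposite signs at the two real
places, and its square generates the ideal $(\sqrt5)$. Let $\zeta$ be a primitive fifth
root of unity, and let $L=F(\zeta)$, a totally complex quadratic extension of $F$. Since
$(1-\zeta)^2$ also generates $(\sqrt5)$, we obtain a unit
\[
  \varepsilon=\frac{1-\zeta}{1+\alpha}\in\Z_L^\times,
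  \qquad\text{with}\qquad\varepsilon/\varepsilon^\sigma=-\zeta\ \text{ of order }10.
\]
If $\xi$ is a primitive tenth root of unity, then $\xi-1$ is a unit. Consequently
\begin{equation}\label{eq:generator}
  \text{if $\gamma\in\Z_L^\times$ and $\gamma/\gamma^\sigma$ has order $10$, then
  $\gamma-\gamma^\sigma\in\Z_L^\times$ and $\Z_F[\gamma]=\Z_L$.}
\end{equation}
In particular $L/F$ is unramified at all primes. The narrow class group of $F$ has order
at most $2$, so it has order $2$ and $L$ is the narrow class field.

\subsection{The orbifolds}
Let $D$ be the quaternion algebra over $F$ ramified exactly at the two real places. Embed
$L$ in $D$, choose a maximal order $\cO\supset\Z_L$, and let
$K_f=\prod_\fq\cO_\fq^\times$. Then $C=\{1,c\}$ is the narrow class group, and its
non-trivial character $\chi$ has $L_\chi=L$. The image $P\Gamma_b$ of $\Gamma_b$ in
$\PGL_2(\CC)$ is a cocompact arithmetic lattice, so $Y_1$ and $Y_c$ are closed connected
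orientable hyperbolic $3$-orbifolds.

By the volume formula \cite{Borel}, the norm $1$ group of a maximal order of $D$ has
covolume $1375^{3/2}\zeta_F(2)/(4\pi^2)^3$. Its image has index $4$ in $P\Gamma_b$, this
being the number of totally positive units of $F$ modulo squares \cite[\S1]{LV}. Both
orbifolds therefore have volume
\[
  1375^{3/2}\zeta_F(2)/(2^8\pi^6)=0.251\ldots.
\]

\begin{lemma}\label{lem:noshady}
The field $L$ has no $\Omega^\bullet$-shady character.
\end{lemma}

\begin{proof}
Such a character $\Psi$ is unramified at all primes by \ref{F3}, so
$\prod_{w\mid\infty}\Psi_w(\varepsilon)=1$. We compute this product.

The two real places of $F$ agree on $\sqrt5$, so they extend to complex embeddings of $L$
that send $-\zeta$ to the same primitive tenth root of unity $\xi$. Because of the signs
of $1+\alpha$, these embeddings give $\varepsilon/|\varepsilon|$ opposite values $u$ and
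$-u$, and $u^2=\xi$. The exponents $k_1,k_2$ of $\Psi$ at these places are $\pm1$. So the
two places contribute
\[
  u^{k_1}(-u)^{k_2}=-\xi^m,\qquad m=(k_1+k_2)/2\in\{-1,0,1\}.
\]
An embedding above the complex place of $F$ differs from the previous ones on $\sqrt5$, so
it sends $-\zeta$ to $\xi^{\pm3}$. By \eqref{eq:centre}, the two remaining places $w,w'$
contribute $\Psi_w(\varepsilon/\varepsilon^\sigma)=\xi^{3k}$, where
$k=\pm k_w\in\{-1,0,1\}$. Hence $\xi^{m+3k}=-1$, that is, $m+3k\equiv5\pmod{10}$. But
$|m+3k|\leq4$.
\end{proof}

\begin{lemma}\label{lem:ten}
The orbifold $Y_1$ has a cyclic isotropy group of order $10$, whereas $P\Gamma_c$ has no
element of order $10$.
\end{lemma}

\begin{proof}
For $\gamma\in D\setminus F$, the order of $\gamma$ modulo $F^\times$ is the order of
$\gamma/\gamma^\sigma$ in $F(\gamma)^\times$. So $\varepsilon\in\Gamma_1$ is a rotation of
order $10$. The stabiliser of a general point of its axis is cyclic, of order $n$
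divisible by $10$. A generator commutes with $\varepsilon$ in $D$ and so lies in $L$,
whence $L$ contains the $n$-th roots of unity. If $n>10$, these generate a field of degree
at least $8$, and $L$ is cyclotomic. This is impossible, since $F$ has both real and
complex places. Thus $n=10$.

Now suppose that $\gamma\in D^\times\cap gK_fg^{-1}$ has order $10$ modulo $F^\times$.
Then $F(\gamma)\cong L$. After multiplying $g$ on the left by an element of $D^\times$, we
may assume that $\gamma\in L$. By \eqref{eq:generator}, for every prime $\fq$ both
$\cO_\fq$ and $g_\fq\cO_\fq g_\fq^{-1}$ contain $\Z_L$. The maximal orders of
$D_\fq\cong\End_{F_\fq}(L_\fq)$ that contain $\Z_L$ are the endomorphism rings of the
fractional ideals of $L_\fq$. These ideals are principal, so
$g_\fq\in L_\fq^\times\cO_\fq^\times$. Hence $\chi(\nrd g)=1$, and the class of $\nrd g$
is not $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
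By Lemma \ref{lem:noshady} and Theorem \ref{thm:main}\ref{main:forms}, the orbifolds are
$i$-isospectral for all $i$. Lemma \ref{lem:ten} gives the assertion on isotropy groups.
The union of the conjugates of the cocompact lattice $P\Gamma_c$ is closed in
$\PGL_2(\CC)$ and does not contain $\varepsilon$. Let $f\geq0$ be a smooth compactly
supported function that vanishes on this union and has $f(\varepsilon)>0$. Its trace on
$\rL^2(P\Gamma_b\lquo\PGL_2(\CC))$ is $\int\sum_{\gamma\in P\Gamma_b}f(x^{-1}\gamma x)\,dx$,
which is positive for $b=1$ and zero for $b=c$. So the groups are not representation
equivalent.
\end{proof}

\appendix
\section{Self-twists and Poisson summation}\label{sec:appendix}

In this appendix we prove Theorem \ref{thm:induced} from \ref{F1}--\ref{F3}. The method is
that of Labesse and Langlands \cite{LL}, in the form of a trace twisted by a character
\cite{Kazhdan}, and Lemma \ref{lem:transfer} is in substance theirs. The argument is short
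because $D$ is a division algebra and no multiplicities have to be computed.

Let $\omega$ be the central character of $\Pi$, put $L=L_\chi$, and write $\chi(x)$ for
$\chi(\nrd x)$. A \emph{test function} on $G(\A)$ is a product of smooth functions $f_v$
that transform under the centre by $\omega_v^{-1}$ and are compactly supported modulo the
centre. Almost all $f_v$ must be \emph{standard}: supported on $F_v^\times\cO_v^\times$
and equal to $1$ on $\cO_v^\times$. We use the same terms for $\A_L^\times$, with
$\chi\omega$ in place of $\omega$. At unramified primes, Haar measures give the maximal
compact subgroups volume $1$.

\begin{lemma}\label{lem:transfer}
Suppose that $L=F(\delta)\subset D$, with $\delta^2=d\in F$, and let $f$ be a test
function. For $\gamma=a+b\delta\in L_v^\times$ with $b\neq0$ put
\[
  \phi_v(\gamma)=\frac{\chi_v(b)\,|b|_v}{|\nrd\gamma|_v^{1/2}}
  \int_{L_v^\times\lquo D_v^\times}\chi_v(x)f_v(x^{-1}\gamma x)\,dx.
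\]
Then the $\phi_v$ extend smoothly to $b=0$, and their product is a test function $\phi$ on
$\A_L^\times$ with $\phi(1)=0$. At the primes split in $L$, outside a finite set
independent of $f$, the map $f_v\mapsto\phi_v$ is the Satake transform on spherical
functions.
\end{lemma}

\begin{proof}
Call $v$ \emph{regular} if it is finite, odd, split in $D$, and $\delta\in\cO_v^\times$.

If $v$ splits in $L$, take $L_v^\times$ to be the diagonal torus. The Iwasawa
decomposition turns $\phi_v(\gamma)$ into a constant multiple of
$|\gamma_1/\gamma_2|_v^{1/2}\int_K\int_Nf_v(k^{-1}\gamma nk)\,dn\,dk$, and the constant is
$1$ for regular $v$. This proves everything at such places. From now on $L_v$ is a field,
so that $L_v^\times/F_v^\times$ is compact.

Let $v$ be regular, with residue field of order $q$, and let $f_v$ be standard. A unit
$a+b\delta$ fixes exactly the ball of radius $n=\operatorname{ord}_vb$ about the base
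vertex of the Bruhat--Tits tree, and $\chi_v$ is $-1$ raised to the distance from that
vertex. The integral is therefore $1+\sum_{j=1}^n(-1)^j(q+1)q^{j-1}=(-q)^n$, and $\phi_v$
is standard.

At any finite $v$, conjugating $f_v$ by an element $g$ with $\chi_v(g)=-1$ changes the
sign of $\phi_v$. We may therefore replace $f_v$ by $(f_v-f_v^g)/2$, and so assume that
\emph{$f_v$ vanishes near the centre}.

Suppose that $D$ is ramified at $v$, so that the domain of integration is compact. If $v$
is finite, then $\phi_v$ vanishes near $b=0$. If $v$ is real, then $\phi_v$ is $b$ times a
smooth function. Since $D$ is ramified somewhere, $\phi(1)=0$.

Finally let $D_v=\mathrm M_2(F_v)$ and
$\delta=\left(\begin{smallmatrix}0&1\\d&0\end{smallmatrix}\right)$. The conjugates
$E=x^{-1}b\delta x=\left(\begin{smallmatrix}u&y\\z&-u\end{smallmatrix}\right)$ fill the
quadric $u^2+yz=b^2d$. Both $y\det(x)/b$ and $-yz$ are norms from $L_v$, so
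$\chi_v(b)\chi_v(x)=\chi_v(y)=\chi_v(-z)$. The invariant measure $du\,dy/|y|_v$ on the
quadric is multiplied by $|b|_v$ under scaling by $b$. Up to a smooth factor,
$\phi_v(a+b\delta)$ is thus
\[
  \int_{u^2+yz=b^2d}\chi_v(y)f_v(a+E)\,\frac{du\,dy}{|y|_v}.
\]
Let $(a,b)$ be close to $(a_0,0)$, where $a_0\neq0$. If $v$ is finite, then the integrand
is supported in a fixed compact set on which $(y,z)\neq(0,0)$. There $u^2+yz$ is a
submersion, and the sign is given by a locally constant function, namely $\chi_v(y)$ if
$|y|_v\geq|z|_v$ and $\chi_v(-z)$ otherwise. So the integral is constant near $(a_0,0)$.
If $v$ is real, put $y=s+\tau$ and $z=s-\tau$, and regard $f_v$ as a function of
$(a,u,s,\tau)$. The integral becomes
\[
  \iint\frac{f_v(a,u,s,\tau)-f_v(a,u,s,-\tau)}{\tau}\,du\,ds,\qquad\tau^2=u^2+s^2+|d|b^2.
\]
The integrand is smooth and even in $\tau$, hence smooth in $(a,u,s,\tau^2)$
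\cite{Whitney}. So the integral is smooth in $(a,b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:induced}]
A character is not isomorphic to its twist, so $\Pi$ is infinite-dimensional. Let $R$ be
the regular representation on $\rL^2(G(F)\lquo G(\A),\omega)$, and let $A$ be
multiplication by $\chi$. By \ref{F1}, $A$ carries each irreducible summand $\Pi'$ to
$\Pi'\otimes\chi$. For a test function $f$ the operator $R(f)$ is of trace class, so
\[
  \tr AR(f)=\sum_{\Pi'\cong\Pi'\otimes\chi}\tr A\Pi'(f).
\]
On the other hand, this trace is the integral of
$\chi(x)\sum_{\gamma\in D^\times/F^\times}f(x^{-1}\gamma x)$ over the compact space
$\A^\times G(F)\lquo G(\A)$. The term $\gamma=1$ integrates to $0$. Group the other terms
by the conjugacy class of the quadratic field $L'=F(\gamma)$. Since $L'^\times$ has index
$2$ in its normaliser, each class contributes
\[
  \frac12\int_{\A^\times L'^\times\lquo G(\A)}\chi(x)
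  \sum_{1\neq\gamma\in L'^\times/F^\times}f(x^{-1}\gamma x)\,dx.
\]
The sum is left invariant under $\A_{L'}^\times$. So the contribution vanishes unless
$\chi$ kills the norms from $L'$, that is, unless $L'\cong L$. In that case, by the
product formula and Lemma \ref{lem:transfer}, it equals
$\frac12\operatorname{vol}(\A^\times L^\times\lquo\A_L^\times)\sum_{\gamma\in L^\times/F^\times}\phi(\gamma)$.
Poisson summation gives
\begin{equation}\label{eq:trace}
  \sum_{\Pi'\cong\Pi'\otimes\chi}\tr A\Pi'(f)=\frac12\sum_\Psi\int_{\A_L^\times/\A^\times}\phi\Psi,
\end{equation}
where $\Psi$ runs over the Hecke characters of $L$ that restrict to $\chi\omega$ on
$\A^\times$. Both sums converge absolutely. If $L$ does not embed in $D$, then the right
hand side is to be read as $0$.

There is an $f$ with $\tr A\Pi(f)\neq0$. Otherwise translating $f$ would give
$\tr A\Pi(f)\Pi(g)=0$ for all $f$ and $g$. The $\Pi(g)$ span an ultraweakly dense space of
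operators, by irreducibility, so all $A\Pi(f)$ would vanish, which is absurd. Fix such an
$f$, and a finite set $S$ of places outside which all the data are unramified and
standard, and outside which the last assertion of Lemma \ref{lem:transfer} applies.

Convolve $f$ with an element $h$ of the spherical Hecke algebra of the primes outside $S$
that split in $L$. This multiplies each term of \eqref{eq:trace} by the eigenvalue of $h$
on $\Pi'$, respectively on $\AI(\Psi)$. These eigensystems lie in the compact space of
$*$-characters $a$ of that algebra with $|a(h)|\leq\|h\|_1$ for all $h$. By the
Stone--Weierstrass theorem, the two sides of \eqref{eq:trace} define the same atomic
measure on that space.

At an inert prime $\fq\notin S$, all the representations that contribute have $T_\fq=0$
and central character $\omega_\fq$, so they agree. By \ref{F1}, $\Pi$ is therefore the
only term on the left with its eigensystem, and the corresponding atom has non-zero mass.
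Hence some $\AI(\Psi)$ has the same eigensystem. It agrees with $\JL(\Pi)$ at all places
outside $S$, and so equals $\JL(\Pi)$ by \ref{F1}.
\end{proof}

\end{document}
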